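\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\ZO}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\DCC}{\mathsf{D}}
\newcommand{\QE}{\mathsf{Q_E}}
\newcommand{\CE}{\mathsf{C^{*}_E}}
\newcommand{\bSP}{\mathsf{bSP}}
\newcommand{\Half}{\mathsf{Half}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title{Exact Quantum Protocols for Karchmer--Wigderson Games,\\ With and Without Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

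\begin{document}
\maketitle

\begin{abstract}
The formula depth of a Boolean function $f$ equals the deterministic communication complexity of its Karchmer--Wigderson game. We ask what this game measures when the players are quantum, but must still be correct with probability $1$ and respect a worst-case bound on communication. The answer depends on whether they share entanglement.

With entanglement, the model collapses. For \emph{every} $f$ on $n$ bits, the game can be solved exactly with $O(\log n)$ classical bits and $O(n)$ EPR pairs. Dvo\v r\'ak, Loff and Sherif proved such a collapse for a semidefinite relaxation of protocols, by showing that equality is easy in it. Equality is hard for exact quantum protocols, so their argument has no physical counterpart. Our result shows that the collapse happens physically all the same. In particular, no level of the noncommutative hierarchy above their relaxation can prove a superlogarithmic depth lower bound.

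Without entanglement, the model does not collapse, and we obtain a quantum Karchmer--Wigderson theorem. The exact quantum complexity of the game equals the logarithm of the size of the smallest span program for $f$ with bounded coefficients, up to an additive $O(\log n)$ and a factor of $O((\log\log n)^2)$. Consequently, exact quantum protocols save at most quadratically over formula depth, and every function in logspace has one with $O(\log n\,(\log\log n)^2)$ qubits.

Finally, $\Omega(n)$ EPR pairs are necessary for the collapse. We also obtain a partial Boolean function that can be computed exactly with $O(\log n)$ bits and entanglement, but that needs $\Omega(n)$ qubits for exact computation without entanglement, in any number of rounds.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A lower-bound method usually applies to more than the model it was designed for. If it uses only certain properties of protocols, then it also bounds every other object with those properties. So one way of learning what a proof must look like is to find objects that resemble protocols very closely, and for which the desired lower bound is false.

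We do this for Karchmer--Wigderson games. In the game $\KW_f$ of a function $f:\ZO^n\to\ZO$, Alice holds $x\in f^{-1}(1)$, Bob holds $y\in f^{-1}(0)$, and they must find an index $i$ with $x_i\ne y_i$. Its deterministic complexity $\DCC(\KW_f)$ is the formula depth of $f$ \cite{KW90}. This is $n-o(n)$ for almost every $f$, yet no superlogarithmic bound is known for an explicit function.

One known obstacle is that randomized protocols solve every such game with $O(\log n)$ bits \cite{RW89}. The players hash their inputs, and unless the hashes collide, binary search leads them to a difference. A lower bound must therefore use the fact that a deterministic protocol \emph{never} fails.

\subsubsection*{Exact Protocols}

A protocol is \emph{exact} if it is correct with probability $1$ and its cost is measured in the worst case. Random coins, shared or not, are useless to an exact protocol, since we can fix them. Quantum resources do help with some promise problems \cite{BCW98,BBL15}, but they do not make hashing reliable. Buhrman and de Wolf \cite{BW01} proved that deciding equality of $n$-bit strings exactly takes $n/2$ qubits, however many EPR pairs the players share.

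One might therefore expect the game of a random function to remain hard for exact quantum protocols. We show that this is true without entanglement and false with it. We write $\QE$ for exact complexity with qubits and no prior entanglement, and $\CE$ for exact complexity with classical bits and shared EPR pairs.

\subsubsection*{Giving Back the Probability of Failure}

Both of our upper bounds come from one construction (Section~\ref{sec:exact}). Amplitude amplification removes all failure from a protocol, provided that the shared state is an eigenvector of the acceptance operator with a known eigenvalue. Hashing alone cannot achieve this, or equality would be easy. But a Karchmer--Wigderson game comes with a \emph{reason} why $x\neq y$, and this reason can be written as an identity
\[
\sum_{i:\,x_i\ne y_i} G_i(x,y)=1 .
\]
The terms may be large and of either sign. If hashing fails with probability $\eps$, then multiplying the identity by $\eps$ distributes this loss among the correct answers.

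So the players begin by guessing an index $i$. If the guess is wrong, they hash. If it is right, they shift their probability of accepting it, up or down, in proportion to $\eps G_i$. The shifts add up to exactly what hashing loses, the overall acceptance probability becomes $1/4$, and one round of amplification finishes the job.

The players do not know $\eps$. They need an unbiased estimator for it that takes only very small values, so that the shifted probabilities stay in $[0,1]$. We construct such estimators using the fact that, when the shift is needed, the players already know one position where their inputs differ.

\subsubsection*{Protocols with Entanglement}

In Section~\ref{sec:ent} we prove that for every $f:\ZO^n\to\ZO$,
\[
\CE(\KW_f)=O(\log n),\qquad\text{using $O(n)$ EPR pairs.}
\]
This is Theorem~\ref{thm:collapse}. Here the $G_i$ are operators on the shared EPR pairs, which serve as catalytic memory. In Section~\ref{sec:nogo} we show that for almost all $f$ the amount of entanglement is optimal up to a constant factor.

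The same protocol computes a partial Boolean function with $\CE=O(\log n)$ and $\QE=\Omega(n)$ (Theorem~\ref{thm:partial}). How much entanglement can save over quantum communication is a question that goes back to \cite{BW01}. Large gaps are known for relations \cite{HLM25}, and for functions in the one-way model \cite{AKLN26}. To our knowledge, ours is the first exponential gap for exact two-way protocols with a Boolean output. Our function is not explicit, and it is easy if error is allowed. Such a gap for a total function would refute the log-rank conjecture \cite{BW01}.

\subsubsection*{Protocols without Entanglement}

Without entanglement the $G_i$ are numbers, and the identity is a span program in the sense of Karchmer and Wigderson \cite{KW93}. Let $\bSP(f)$ be the least size of such a program with coefficients of absolute value at most $1$ (Definition~\ref{def:sp}), and let $S=\log(n\cdot\bSP(f))$. In Section~\ref{sec:noent} we prove that
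\[
\tfrac12 S-\log n\ \le\ \QE(\KW_f)\ \le\ O\bigl(S\,(\log\log n)^2\bigr).
\]
This is Theorem~\ref{thm:qkw}. Span programs thus play the role for exact quantum protocols that formulas play for deterministic ones. The lower bound is a short argument. The upper bound needs a hash family with a short seed whose collision probability has a very small unbiased estimator, and our estimator is itself a quantum protocol.

The quantity $S$ lies, up to constant factors, between the bounded-error and the one-sided-error unitary quantum space complexity of $f$, as studied by Jeffery \cite{Jef20}. So making the players quantum turns a measure of depth into a measure of space. For a general logspace function, the best known deterministic protocol uses $O(\log^2 n)$ bits, while ours uses $O(\log n\,(\log\log n)^2)$ qubits.

\subsubsection*{Connection with Relaxations and Catalytic Computation}

Several relaxations of protocols are known to be too generous for Karchmer--Wigderson games. Karchmer, Kushilevitz and Nisan \cite{KKN95} proved this for fractional covers, and Hrube\v s et al.\ \cite{HJKP10} for all convex rectangle measures.

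The closest earlier work, and our starting point, is by Dvo\v r\'ak, Loff and Sherif \cite{DLS26}. They write the existence of a protocol as a system of quadratic equations and replace scalars by vectors. The resulting \emph{$\gamma_2$ protocols} compute equality at constant cost, and hence solve every Karchmer--Wigderson game in logarithmic depth. They also prove a general no-go theorem for such relaxations, by way of sum-of-squares degree lower bounds.

A natural response is to tighten the relaxation until equality is hard again, by requiring the vectors to come from actual measurements on an actual state. The hierarchy of Navascu\'es, Pironio and Ac\'in \cite{NPA08} imposes more and more of the resulting constraints. In Section~\ref{sec:nogo} we deduce that no level of it helps, since the equations have a solution in finite-dimensional projectors. We prove no new formula lower bound, and we have not optimized our constant.

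Our operator identity comes from catalytic computation \cite{BCK14}. Potechin \cite{Pot17} showed that every function has branching programs of linear amortized size, and Cook and Mertz \cite{CM24} showed that $O(n)$ catalytic bits suffice for polynomial amortized size. Lemma~\ref{lem:catalytic} restates this phenomenon in the form we need, using the random-line idea of Beaver and Feigenbaum \cite{BF90}. Our contributions are the conversion of such identities into exact protocols, and the estimators that make the conversion possible.

\subsubsection*{Future directions}

\begin{itemize}
\item Can the factor $(\log\log n)^2$ be removed? It arises only in Lemma~\ref{lem:shortseed}.
\item What is the best constant in Theorem~\ref{thm:collapse}? Do $(2+o(1))\log n$ bits suffice for every function?
\item Can every span program over $\C$ be given bounded coefficients at a polynomial cost in size? If so, Theorem~\ref{thm:qkw} would hold for ordinary span program size.
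\item What happens with, say, polylogarithmically many EPR pairs? Is there a natural function for which they already help?
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $f:\ZO^n\to\ZO$ is non-constant, $n\ge4$, and logarithms are binary. We write $z=x\oplus y$, and also treat $z_i$ as the integer $0$ or $1$. A \emph{contraction} is an operator of norm at most $1$, and $\re K=(K+K^\dagger)/2$. The state of $e$ EPR pairs is $\Phi=2^{-e/2}\sum_{r\in\ZO^e}\ket r\ket r$. It satisfies
\begin{equation}\label{eq:transpose}
(A\otimes B^{\mathsf T})\,\Phi=(AB\otimes I)\,\Phi .
\end{equation}
We allow $e=0$, in which case operators are just numbers.

\subsubsection*{Quantum protocols}

A protocol acts on a \emph{shared register}, of which each player holds a part, and on private ancillas initialized to $\ket0$. One of Alice's ancilla qubits is the channel. In each round, Alice applies an arbitrary unitary depending on $x$ and sends the channel to Bob, who applies an arbitrary unitary depending on $y$ and sends it back. At the end Alice applies one more unitary and measures some ancillas to get the output. The \emph{cost} is the number of qubits sent. A protocol \emph{uses $e$ EPR pairs} if the shared register starts in the state $\Phi$.

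This agrees with the usual model \cite{Yao93,BW01} up to a factor of two. We will freely use private coins, measurements, classical messages, and branching on information known to both players. By deferring measurements and padding short branches, such a protocol becomes a unitary one whose cost is that of the longest branch. By teleportation \cite{BBC93}, a protocol of cost $c$ can be simulated exactly with $2c$ classical bits and $c$ further EPR pairs.

\begin{lemma}[Yao \cite{Yao93}, Kremer \cite{Kre95}]\label{lem:yao}
The final state of a cost-$c$ protocol without entanglement has the form $\sum_{\tau\in\ZO^c}\alpha_\tau(x)\otimes\beta_\tau(y)$, where all these vectors have norm at most $1$.
\end{lemma}

\subsubsection*{Measurable operators}

Suppose a protocol implements the unitary $U=U(x,y)$, and Alice's output is a real number given by the observable $O$. We call $\bra0U\ket0$ the \emph{block} of the protocol, and $\bra0U^\dagger OU\ket0$ its \emph{mean operator}. Here $\ket 0$ is the initial state of all the ancillas, so both are operators on the shared register. If the register starts in a state $\psi$ and the mean operator is $H$, then the expected output is $\bra\psi H\ket\psi$.

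The product of two blocks is a block, with the costs adding: run the protocols one after the other on separate ancillas. If $A(x)$ and $B(y)$ are contractions, then $A(x)\otimes B(y)$ is a block of cost $O(1)$, because every contraction is a corner of a unitary.

\begin{definition}
A Hermitian operator $H=H(x,y)$ is \emph{$(W,c)$-measurable} on a set of inputs if, on those inputs, it is the mean operator of a protocol of cost at most $c$ whose output always lies in $[-W,W]$.
\end{definition}

For a number $H$, this says that $H$ has an unbiased estimator bounded by $W$, computed without entanglement.

\begin{lemma}\label{lem:calculus}
\leavevmode
\begin{enumerate}[(i)]
\item If $H_j$ is $(W_j,c)$-measurable for $j\in[m]$, and the $\alpha_j$ are real constants, then $\sum_j\alpha_jH_j$ is $(\sum_j|\alpha_j|W_j,\ c+O(\log m))$-measurable.
\item If $H$ is $(W,c)$-measurable and $H'$ is $(W',c')$-measurable, then $H\otimes H'$ is $(WW',c+c')$-measurable. Either factor may be a number.
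\item If $K$ is a block of cost $c$, then $\re K$ is $(1,c+O(1))$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $W=\sum_j|\alpha_j|W_j$. Alice picks $j$ with probability $|\alpha_j|W_j/W$ and announces it. The players run the $j$-th protocol, and she multiplies its output by $\mathrm{sign}(\alpha_j)W/W_j$. For (ii), run the two protocols on their separate registers and multiply the outputs.

Item (iii) is the Hadamard test. Alice prepares $(\ket{00}+\ket{11})/\sqrt2$ and sends one qubit to Bob. They run the protocol with each player's unitaries controlled on that player's qubit. Bob returns his qubit, and Alice measures the Pauli observable $X\otimes X$ on the pair.
\end{proof}

\subsubsection*{Exact amplification}

We need the following form of amplitude amplification \cite{BHMT02,MW05,BCC14}. It reflects only about the ancillas, and never about the entangled state.

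\begin{lemma}\label{lem:amplify}
Consider a cost-$c$ protocol in which Alice either rejects, or accepts with some output. Let $M$ be the mean operator of the indicator of acceptance. There is a protocol of cost $3c+O(1)$, using the same EPR pairs, with the following property. On every input for which $M\Phi=\frac14\Phi$, it always accepts, and its output is distributed as the original output conditioned on acceptance.
\end{lemma}

\begin{proof}
Let $U$ be the unitary of the protocol and $\psi=U(\Phi\otimes\ket0)$. Let $P$ project onto acceptance, and let $Z$ project onto all ancillas being zero. The hypothesis says that $ZU^\dagger P\psi=\frac14U^\dagger\psi$. So $V=U(2Z-I)U^\dagger$ satisfies $V\psi=\psi$ and $VP\psi=\frac12\psi-P\psi$, and hence
\[
V(I-2P)\psi=2P\psi .
\]
Alice applies $I-2P$ on her own, and $U^\dagger$ is the protocol run backwards. For $2Z-I$, Alice records in a fresh qubit whether her ancillas are all zero and sends it to Bob. He applies the appropriate sign and returns the qubit, and she erases it.
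\end{proof}

\subsubsection*{Span programs}

\begin{definition}\label{def:sp}
A \emph{bounded span program} for $f$, of \emph{size} $s$ and on $e$ qubits, consists of labels $i(1),\dots,i(s)\in[n]$ and contractions $A_j(x),B_j(y)$ on $\C^{2^e}$ such that
\[
\sum_{j:\ x_{i(j)}\ne y_{i(j)}}A_j(x)B_j(y)=I\qquad\text{for all }x\in f^{-1}(1),\ y\in f^{-1}(0).
\]
When $e=0$ we write the coefficients as $a_j(x),b_j(y)\in\C$. The least size of a program with $e=0$ is denoted $\bSP(f)$.
\end{definition}

\begin{remark*}
For $e=0$ this is the familiar rectangle, or dual-adversary, form of a span program \cite{Gal01,Rei09}. It gives a span program in the usual sense with $2s$ vectors and witness sizes at most $s$: take the all-ones target, and the vectors $(b_j(y)\cdot[y_{i(j)}\ne b])_{y\in f^{-1}(0)}$ for $j\in[s]$ and $b\in\ZO$. Conversely, a span program with $m$ vectors and witness sizes $W_+,W_-$ gives $\bSP(f)\le m\lceil\sqrt{W_+W_-}\,\rceil$. One pairs the positive witness with the negative one, and splits each term into equal parts.
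\end{remark*}

Programs are conveniently built by a hybrid argument.

\begin{lemma}\label{lem:hybrid}
Let $U(w)=U_1(w)\cdots U_N(w)$, where $U_t(w)$ is a unitary depending only on the bit $w_{i(t)}$. Then there are contractions $A_t(x),B_t(y)$ such that, for all $x,y$,
\[
U(y)-U(x)=2\sum_{t:\ x_{i(t)}\ne y_{i(t)}}A_t(x)B_t(y).
\]
\end{lemma}

\begin{proof}
The difference telescopes as
\[
\sum_tU_1(x)\cdots U_{t-1}(x)\,\bigl(U_t(y)-U_t(x)\bigr)\,U_{t+1}(y)\cdots U_N(y).
\]
The $t$-th term vanishes if $x_{i(t)}=y_{i(t)}$. Otherwise $U_t(y)=U_t(\bar x)$, where $\bar x$ is the complement of $x$. Take $A_t(x)=\frac12U_1(x)\cdots U_{t-1}(x)(U_t(\bar x)-U_t(x))$ and $B_t(y)=U_{t+1}(y)\cdots U_N(y)$.
\end{proof}

\section{Making Protocols Exact}\label{sec:exact}

Our exact protocols have two ingredients. One is a span program for $f$. The other is a search procedure that does not depend on $f$ and is allowed to fail, provided that its failure can be measured on a very fine scale.

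\begin{definition}\label{def:finder}
A \emph{$\delta$-finder} of cost $c$, using $e$ EPR pairs, is a protocol of cost at most $c$ on inputs $x,y\in\ZO^n$, in which Alice either names an index or declares failure. Writing $F$ for the mean operator of the indicator of failure, we require:
\begin{enumerate}[(i)]
\item When started on $\Phi$, the protocol never names an index $i$ with $x_i=y_i$.
\item For every $i\in[n]$, on the inputs with $x_i\ne y_i$ there is a $(\delta,c)$-measurable operator $F_i$ such that $F_i\Phi=F\Phi$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:exact}
Suppose $f$ has a bounded span program of size $s$ on $e_1$ qubits. Suppose there is a $\delta$-finder of cost $c$ using $e_2$ EPR pairs, with $\delta\le1/(3ns^2)$. Then $\KW_f$ has an exact protocol of cost $O(c+\log(ns))$ using $e_1+e_2$ EPR pairs.
\end{theorem}

In Section~\ref{sec:hermitian} we rewrite the span program in terms of measurable operators, and in Section~\ref{sec:protocol} we give the protocol. The shared state is $\Phi=\Phi_1\otimes\Phi_2$, with $\Phi_1$ used by the span program and $\Phi_2$ by the finder.

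\subsection{A Hermitian Form of the Span Program}\label{sec:hermitian}

\begin{lemma}\label{lem:hermitian}
There are $(3s^2,O(\log 2s))$-measurable operators $G_1,\dots,G_n$ such that $\sum_iz_iG_i\Phi_1=\Phi_1$ for all $x\in f^{-1}(1)$ and $y\in f^{-1}(0)$.
\end{lemma}

\begin{proof}
Let $T_j=A_j(x)\otimes B_j(y)^{\mathsf T}$ and $T=\sum_jz_{i(j)}T_j$. By \eqref{eq:transpose} we have $T\Phi_1=\Phi_1$. We have no control over $T^\dagger\Phi_1$, so we use a combination in which it cancels. Define
\[
G_i=\sum_{j:\ i(j)=i}\Bigl(2\re T_j-\sum_{l=1}^sz_{i(l)}\re(T_j^\dagger T_l)\Bigr).
\]
Then $\sum_iz_iG_i=T+T^\dagger-T^\dagger T$, which maps $\Phi_1$ to $\Phi_1+T^\dagger\Phi_1-T^\dagger\Phi_1=\Phi_1$.

Each $T_j$ and each $T_j^\dagger T_l$ is a tensor product of local contractions, and $z_{i(l)}$ is found by exchanging a bit. So $\re T_j$ and $z_{i(l)}\re(T_j^\dagger T_l)$ are $(1,O(1))$-measurable. The operator $G_i$ is a combination of at most $s+s^2$ of these, whose coefficients have total absolute value at most $2s+s^2\le3s^2$. Now apply Lemma~\ref{lem:calculus}(i).
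\end{proof}

\subsection{The Protocol}\label{sec:protocol}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $p=\frac1n\sum_iz_i$ be the fraction of positions where $x$ and $y$ differ. The number $1-p$ is $(1,O(\log n))$-measurable, by comparing a random position. So by Lemma~\ref{lem:calculus}(ii), on inputs with $z_i=1$ the operator
\[
H_i=n\,(1-p)\;G_i\otimes F_i
\]
is measurable at cost $O(c+\log(ns))$, with outputs bounded by $n\cdot3s^2\cdot\delta\le1$. Consider the following protocol.
\begin{enumerate}
\item Alice picks $i\in[n]$ uniformly and announces it, and the players exchange $x_i$ and $y_i$.
\item If $x_i\ne y_i$, they run the protocol for $H_i$, which gives Alice a number $\xi\in[-1,1]$. She accepts with probability $(1+\xi)/4$, and her output is $i$.
\item If $x_i=y_i$, they run the finder. If it fails, Alice rejects. Otherwise she accepts with probability $1/4$, and her output is the index found.
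\end{enumerate}
On the state $\Phi$, every accepted output is a correct answer to $\KW_f$. The mean operator of acceptance is
\begin{align*}
M&=\frac1n\sum_{i:\,z_i=1}\frac{I+H_i}{4}+(1-p)\,\frac{I\otimes(I-F)}{4}\\
&=\frac I4+\frac{1-p}{4}\Bigl(\sum_{i:\,z_i=1}G_i\otimes F_i-I\otimes F\Bigr).
\end{align*}
By Definition~\ref{def:finder}(ii) and Lemma~\ref{lem:hermitian},
\[
\sum_{i:\,z_i=1}G_i\Phi_1\otimes F_i\Phi_2=\Bigl(\sum_iz_iG_i\Phi_1\Bigr)\otimes F\Phi_2=\Phi_1\otimes F\Phi_2 .
\]
Hence $M\Phi=\frac14\Phi$ on every input of the game, and Lemma~\ref{lem:amplify} gives an exact protocol.
\end{proof}

\section{Protocols with Entanglement}\label{sec:ent}

\begin{theorem}\label{thm:collapse}
For every $f:\ZO^n\to\ZO$, the game $\KW_f$ has an exact protocol with $O(\log n)$ bits of classical communication and $O(n)$ EPR pairs.
\end{theorem}

We construct the finder in Section~\ref{sec:finder-ent} and the span program in Section~\ref{sec:collapse}.

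\subsection{A Finder Using a Shared Seed}\label{sec:finder-ent}

Recall the \emph{parity search}. If Alice and Bob hold $n$-bit strings of different parity, they find a differing position with $O(\log n)$ bits, by repeatedly passing to a half on which the parities differ. The same works if they hold a common $\F_2$-linear map that takes different values on $x$ and $y$. They pick an output bit that differs, zero out the positions on which that bit does not depend, and search.

\begin{lemma}\label{lem:finder-ent}
For every integer $k\ge1$ there is a $(3\cdot2^{-k/2})$-finder of cost $O(k+\log n)$ using at most $n+k$ EPR pairs.
\end{lemma}

\begin{proof}
Let $q=2^k$ and $m=\lceil n/k\rceil$. Pad the inputs with zeros and identify them, $\F_2$-linearly, with vectors $\tilde x,\tilde y\in\F_q^m$. The shared register consists of $m$ pairs of $\F_q$-valued registers, each in the state $\ket\phi=q^{-1/2}\sum_{t\in\F_q}\ket{t,t}$.

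The players measure their halves, obtaining $r,r'\in\F_q^m$, and compare $\sum_lr_l\tilde x_l$ with $\sum_lr'_l\tilde y_l$. If these are equal, they fail. Otherwise they run the parity search, each using his or her own linear map. On the state $\Phi$ we always have $r=r'$, which gives condition (i). The operator $F$ is the projector onto the basis states $\ket{r,r'}$ for which the two sums agree.

For condition (ii), fix $i$, let $j$ be the coordinate of $\tilde x$ that contains bit $i$, and suppose $x_i\ne y_i$. Then $\zeta=\tilde x_j+\tilde y_j\ne0$. Once $r_l,r'_l$ are fixed for all $l\ne j$, exactly one common value $r_j=r'_j$ causes failure, namely
\[
\rho=\zeta^{-1}\sum_{l\ne j}(r_l\tilde x_l+r'_l\tilde y_l).
\]
Let $\Pi$ project the $j$-th pair onto $\ket\phi$, and put $K=\sqrt q\,F\Pi$. Then $K$ applies the contraction $\ket{\rho,\rho}\bra\phi$ to the $j$-th pair, controlled on the other pairs. In particular $K^\dagger K=\Pi$, that is, $\Pi F\Pi=\Pi/q$.

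The operator $K$ is a block of cost $O(k)$. Indeed, Bob computes $\sum_{l\ne j}r'_l\tilde y_l$ coherently and sends it to Alice, together with $\tilde y_j$ and his half of the $j$-th pair. She applies the controlled contraction and returns all three registers. Bob then erases the first two. By Lemma~\ref{lem:calculus}, the operator
\[
F_i=\frac{2}{\sqrt q}\re K-\frac1qI=F\Pi+\Pi F-\frac1qI
\]
is $(3/\sqrt q,\,O(k))$-measurable. Since $\Pi\Phi=\Phi$, we get $F_i\Phi=F\Phi+\Pi F\Pi\Phi-\Phi/q=F\Phi$.
\end{proof}

\subsection{Model Collapse -- Every Game Is Easy}\label{sec:collapse}

\begin{lemma}\label{lem:catalytic}
Every $f:\ZO^n\to\ZO$ has a bounded span program of size $O(n^3)$ on $O(n)$ qubits.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log n\rceil$, $m=\lceil n/\ell\rceil$ and $d=m2^\ell=O(n^2)$. Take a field $\F$ of characteristic $2$ with $d<|\F|\le2d$, and an $\ell$-dimensional $\F_2$-subspace $L\subseteq\F$. Fix an injective $\F_2$-linear map $w\mapsto\hat w$ from $\ZO^n$ to $L^m$. By interpolation on $L^m$, there is a polynomial $g$ in $m$ variables, of total degree less than $d$, with $g(\hat w)=f(w)$ for all $w$.

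Choose distinct nonzero $\omega_1,\dots,\omega_d\in\F$. Choose $\lambda_1,\dots,\lambda_d\in\F$ such that $h(0)=\sum_t\lambda_th(\omega_t)$ for every univariate $h$ of degree less than $d$. Let $\pi:\F\to\F_2$ be $\F_2$-linear with $\pi(1)=1$. Restricting $g$ to a line through $\hat w$ gives
\begin{equation}\label{eq:line}
f(w)=\sum_{t=1}^d\pi\bigl(\lambda_t\,g(\hat w+\omega_t\tau)\bigr)\pmod 2\qquad\text{for every }\tau\in\F^m .
\end{equation}

We work in a register with basis $\{\ket\tau:\tau\in\F^m\}$, which has $m\log|\F|=O(n)$ qubits. Define
\[
X_v\ket\tau=\ket{\tau+v},\qquad \Theta_t\ket\tau=(-1)^{\pi(\lambda_tg(\omega_t\tau))}\ket\tau .
\]
The operator $X_{\hat w/\omega_t}\Theta_tX_{\hat w/\omega_t}$ multiplies $\ket\tau$ by $-1$ to the power of the $t$-th summand of \eqref{eq:line}. Therefore
\[
U(w):=\prod_{t=1}^dX_{\hat w/\omega_t}\,\Theta_t\,X_{\hat w/\omega_t}=(-1)^{f(w)}I .
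\]
Since $\hat w$ is linear in $w$, each shift is a product of $n$ shifts that each depend on one bit of $w$. After absorbing each $\Theta_t$ into a neighbouring factor, $U(w)$ is a product of $2nd=O(n^3)$ such unitaries. If $f(x)=1$ and $f(y)=0$, then $U(y)-U(x)=2I$, and Lemma~\ref{lem:hybrid} gives the program.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Take the program of Lemma~\ref{lem:catalytic}, of size $s=O(n^3)$. Take the finder of Lemma~\ref{lem:finder-ent} with $k=2\lceil\log(9ns^2)\rceil=O(\log n)$. Theorem~\ref{thm:exact} gives an exact protocol of cost $O(\log n)$ using $O(n)$ EPR pairs, and teleportation makes its messages classical. With $\lceil\log n\rceil$ more bits, Alice can announce the answer.
\end{proof}

\section{Protocols without Entanglement}\label{sec:noent}

\begin{theorem}[Quantum Karchmer--Wigderson theorem]\label{thm:qkw}
Let $f:\ZO^n\to\ZO$ and $S=\log(n\cdot\bSP(f))$. Then
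\[
\tfrac12S-\log n\ \le\ \QE(\KW_f)\ \le\ O\bigl(S\,(\log\log n)^2\bigr).
\]
\end{theorem}

We prove the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:shortseed}. In Section~\ref{sec:depth} we compare $\QE(\KW_f)$ with depth and space.

\subsection{A Lower Bound Using Span Programs}\label{sec:lower}

\begin{lemma}\label{lem:lower}
If $\KW_f$ has an exact protocol of cost $c$ without entanglement, then $\bSP(f)\le n4^c$.
\end{lemma}

\begin{proof}
Let $P_i$ project onto Alice's output being $i$. By Lemma~\ref{lem:yao}, the probability of this output is
\begin{equation}\label{eq:prob}
\sum_{\tau,\tau'\in\ZO^c}\langle\alpha_\tau(x),P_i\,\alpha_{\tau'}(x)\rangle\cdot\langle\beta_\tau(y),\beta_{\tau'}(y)\rangle .
\end{equation}
By exactness, these probabilities sum to $1$ over the indices $i$ with $x_i\ne y_i$. This is a bounded span program with one term, labelled $i$, for each triple $(i,\tau,\tau')$.
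\end{proof}

\subsection{A Finder with a Short Seed}\label{sec:shortseed}

The seed of the hash must now be communicated, so it has to be short. Short seeds with a small collision probability are easy to obtain. The difficulty is condition (ii) of Definition~\ref{def:finder}: the collision probability now depends on $z$, and we must estimate it without bias using only tiny outputs.

\begin{definition}
A \emph{hash} on $N$ bits is a family of $\F_2$-linear maps $H_\rho:\F_2^N\to\F_2^m$, indexed by seeds $\rho\in\ZO^\sigma$. Its \emph{length} is $\sigma+m$. It is \emph{$(k,c)$-certified} if for every $i\in[N]$ the number
\[
\eps(z)=\Pr_\rho[H_\rho z=0]
\]
is $(2^{-k},c)$-measurable on the inputs with $x_i\ne y_i$.
\end{definition}

A hash on $N$ bits also serves for shorter strings, by padding with zeros. Concatenating $t$ copies with independent seeds multiplies the length by $t$ and replaces $\eps$ by $\eps^t$. By Lemma~\ref{lem:calculus}(ii), the result is $(tk,tc)$-certified.

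We will alternate this repetition with a step that increases $N$. That step uses a simple hash for which a known difference identifies a set of good seeds of \emph{exactly known} density.

\begin{lemma}\label{lem:tree}
Let $q$ be a power of two. There are $\F_2$-linear maps $h_r:\F_2^{2^\ell}\to\F_q$, for $r\in\F_q^\ell$, with the following property. Whenever $z_i=1$, there is a set $\Gamma_{z,i}\subseteq\F_q^\ell$ of density exactly $(1-1/q)^\ell$ on which $h_r(z)\ne0$. Given $i$ and $r$, the players can decide whether $r\in\Gamma_{z,i}$ deterministically with $O(\ell\log q)$ bits.
\end{lemma}

\begin{proof}
Label the leaves of a complete binary tree with the bits of $z$. A node at height $t$ whose children have labels $a,b$ gets the label $a+r_tb$. Let $h_r(z)$ be the label of the root.

Consider the ancestor of leaf $i$ at height $t$. The labels $a,b$ of its children depend only on $z$ and $r_1,\dots,r_{t-1}$. Declare one value of $r_t$ \emph{forbidden}: the value $a/b$ if $b\ne0$, and $0$ otherwise. Let $\Gamma_{z,i}$ be the set of $r$ in which no coordinate is forbidden. Its density is $(1-1/q)^\ell$.

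If $(a,b)\ne(0,0)$ and $r_t$ is not forbidden, then $a+r_tb\ne0$. So for $r\in\Gamma_{z,i}$ all labels on the path from leaf $i$ to the root are nonzero. Membership depends only on the $2\ell$ labels of the children along this path. These are linear in $z$, so it suffices to exchange the corresponding labels for $x$ and $y$.
\end{proof}

The next construction groups the symbols $h_r(z)$ along an expander and hashes each group, as in the distance amplification of \cite{ABN92}. The new point is that a quantum protocol can measure the error term of the expander mixing lemma on the scale of the second eigenvalue.

\begin{lemma}\label{lem:extend}
Let $\ell$ be sufficiently large and $1\le k\le\ell$. Suppose there is a $(k+2,c)$-certified hash of length $b$ on $\ell^24^k$ bits. Then there is a $(k,c')$-certified hash of length $b'$ on $2^\ell$ bits, where
\[
b'=b+O(\ell\log\ell),\qquad c'=\max\{\,c+O(\ell\log\ell),\ O(b')\,\}.
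\]
\end{lemma}

\begin{proof}
Let $q$ be a power of two with $2\ell\le q<4\ell$, and view $\Gamma=\F_q^\ell$ as the group $\F_2^d$, where $d=\ell\log q$. Put $\lambda=2^{-k-2}$ and $\Delta=2(d+1)/\lambda^2$.

There are $g_1,\dots,g_\Delta\in\Gamma$ on which every nontrivial character has average at most $\lambda$ in absolute value (cf.\ \cite{AR94}). Indeed, for a random choice, Hoeffding's inequality bounds the probability that a given character fails by $2e^{-\Delta\lambda^2/2}<2^{-d}$. On functions $\gamma:\Gamma\to\C$, define
\[
(A\gamma)(a)=\E_{j\in[\Delta]}\,\gamma(a+g_j),\qquad (J\gamma)(a)=\E_{r\in\Gamma}\,\gamma(r).
\]
The characters diagonalize both operators, so $\|A-J\|\le\lambda$.

\medskip\noindent\textbf{The hash.}
For $a\in\Gamma$ let $z^a=(h_{a+g_1}(z),\dots,h_{a+g_\Delta}(z))$. This string depends linearly on $z$, and it has $\Delta\log q\le\ell^24^k$ bits when $\ell$ is large. Let $H_\rho$ be the given hash. The new hash has seed $(a,\rho)$ and maps $z$ to $H_\rho z^a$. Its length is $b'=b+d$. Its collision probability is
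\[
\eps'(z)=\E_a\,\varphi(a),\qquad\text{where }\varphi(a)=\Pr_\rho[H_\rho z^a=0].
\]

Fix $i$ and suppose $z_i=1$. Let $\gamma$ be the indicator of $\Gamma_{z,i}$. Its mean $\mu=(1-1/q)^\ell\ge\frac12$ does not depend on the inputs. With the inner product $\langle\varphi,\gamma\rangle=\E_a\varphi(a)\gamma(a)$, we have
\begin{equation}\label{eq:mixing}
\mu\,\eps'(z)=\langle\varphi,J\gamma\rangle=\langle\varphi,A\gamma\rangle-\langle\varphi,(A-J)\gamma\rangle .
\end{equation}
We measure the two terms on the right separately.

\medskip\noindent\textbf{The first term.}
Alice picks $a$ and $j$ uniformly and announces them. If $a+g_j\notin\Gamma_{z,i}$, she outputs $0$. Otherwise $h_{a+g_j}(x)\ne h_{a+g_j}(y)$, and by exchanging these symbols the players find a position where $x^a$ and $y^a$ differ. They then run the estimator of the given hash, for that position, on $(x^a,y^a)$. Its mean is $\varphi(a)$. So $\langle\varphi,A\gamma\rangle$ is $(2^{-k-2},\,c+O(\ell\log\ell))$-measurable.

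\medskip\noindent\textbf{The second term.}
Give Alice a register with basis $\Gamma$. Let $D_\gamma$ and $D_\varphi$ be the diagonal operators with entries $\gamma$ and $\varphi$. The following three operators are blocks of cost $O(b')$.
\begin{itemize}
\item $D_\gamma$: run the membership test of Lemma~\ref{lem:tree} coherently, flip an ancilla if the answer is no, and run the test backwards.
\item $(A-J)/\lambda$: this is a contraction on Alice's own register.
\item $D_\varphi$: Alice prepares the uniform superposition of seeds $\rho$ in an ancilla register. The players coherently test whether $H_\rho x^a=H_\rho y^a$, flip an ancilla if not, and run the test backwards. Alice then undoes the preparation of $\rho$. On the basis state $\ket a$, the ancillas return to $\ket0$ with amplitude $\varphi(a)$.
\end{itemize}
Let $\ket u$ be the uniform superposition over $\Gamma$. If Alice prepares $\ket u$ at the start and undoes this preparation at the end, we obtain the real number
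\[
\bra uD_\varphi\,\frac{A-J}{\lambda}\,D_\gamma\ket u=\frac1\lambda\langle\varphi,(A-J)\gamma\rangle
\]
as a block of cost $O(b')$. By Lemma~\ref{lem:calculus}(iii), the second term is $(\lambda,O(b'))$-measurable.

\medskip
Applying Lemma~\ref{lem:calculus}(i) to \eqref{eq:mixing}, we can measure $\eps'(z)$ at cost $c'$ with outputs bounded by $(2^{-k-2}+\lambda)/\mu\le2^{-k}$.
\end{proof}

\begin{lemma}\label{lem:shortseed}
For every integer $k\ge1$ there is a $2^{-k}$-finder of cost $O((k+\log n)(\log\log n)^2)$ that uses no entanglement.
\end{lemma}

\begin{proof}
Let $k_j=2^j+2$. We construct $(k_j,c_j)$-certified hashes of length $b_j$ on $2^{8k_j}$ bits, for all $j$ starting from a large constant $j_0$. For $j=j_0$ take the identity map, whose collision probability on nonzero $z$ is $0$.

For $j>j_0$, concatenate two independent copies of the previous hash. Since $2k_{j-1}=k_j+2$, the result is $(k_j+2,\,2c_{j-1})$-certified. It acts on $2^{4k_j+8}\ge(8k_j)^24^{k_j}$ bits. So Lemma~\ref{lem:extend} applies with $\ell=8k_j$, and gives
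\[
b_j\le2b_{j-1}+O(j2^j),\qquad c_j\le\max\{\,2c_{j-1}+O(j2^j),\ O(b_j)\,\}.
\]
Dividing by $2^j$, we get first $b_j=O(j^22^j)$ and then $c_j=O(j^22^j)$.

Take the least $j\ge j_0$ with $2^j\ge\log n$, and concatenate $\lceil k/2^j\rceil$ independent copies of the $j$-th hash. We obtain a $(k,c)$-certified hash on $n$ bits, with both its length and $c$ in $O((k+\log n)(\log\log n)^2)$. In the finder, Alice sends a random seed and the players compare their hash values. They fail if the values agree, and otherwise they run the parity search. Definition~\ref{def:finder} holds with $F=F_i=\eps(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qkw}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, apply Theorem~\ref{thm:exact} with $s=\bSP(f)$ and the finder of Lemma~\ref{lem:shortseed}, for $k=\lceil\log(3ns^2)\rceil=O(S)$.
\end{proof}

\subsection{Depth and Space}\label{sec:depth}

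Bounded span programs can be evaluated by powering a small matrix. The argument is a variant of the effective spectral gap method of \cite{Rei09,LMR11}.

\begin{lemma}\label{lem:evaluate}
Let $s\ge2$. Every $f$ with $\bSP(f)\le s$ has formula depth $O(\log^2s)$. The number of such functions on $n$ bits is $2^{O(s^2\log s+s\log n)}$.
\end{lemma}

\begin{proof}
Work in the space with orthonormal basis $\ket0$ and $\ket{j,b}$, for $j\in[s]$ and $b\in\ZO$. For $x\in f^{-1}(1)$ and $y\in f^{-1}(0)$, put
\[
\phi_x=\ket0+\sum_j\overline{a_j(x)}\,\ket{j,x_{i(j)}},\qquad
\chi_y=\ket0-\sum_jb_j(y)\,\ket{j,1-y_{i(j)}}.
\]
These vectors have squared norm at most $s+1$, and Definition~\ref{def:sp} says that $\langle\phi_x,\chi_y\rangle=0$. Let $\Lambda$ project onto the span of the $\phi_x$. For $w\in\ZO^n$, let $\Pi_w$ project onto the span of $\ket0$ and the $\ket{j,w_{i(j)}}$. The matrix $N_w=\Pi_w\Lambda\Pi_w$ has its spectrum in $[0,1]$. Let $t$ be the least power of two with $t\ge4(s+1)^2$.

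If $f(w)=1$, then $N_w\phi_w=\phi_w$, and so $\bra0N_w^t\ket0\ge\frac1{s+1}$. If $f(w)=0$, then $\ket0=\Pi_w(I-\Lambda)\chi_w$, and so
\[
\bra0N_w^t\ket0\le\bigl\|N_w^{t/2}\Pi_w(I-\Lambda)\bigr\|^2\,\|\chi_w\|^2\le\bigl\|N_w^t-N_w^{t+1}\bigr\|\,(s+1)\le\frac{s+1}{t}\le\frac1{4(s+1)} .
\]

We can compute $N_w^t$ by $\log t=O(\log s)$ squarings. Each squaring at most triples a small error in operator norm. Hence the two cases remain distinguishable when $\Lambda$ and all intermediate matrices are rounded to $O(\log s)$ bits per entry. In particular, $f$ is determined by the labels and the rounded $\Lambda$, which gives the count. Each entry of $N_w$ depends on at most two bits of $w$. Each squaring takes depth $O(\log s)$, since multiplication and iterated addition have logarithmic depth \cite{Vol99}. The total depth is $O(\log^2s)$.
\end{proof}

Together with Lemma~\ref{lem:lower}, this shows that the model without entanglement stays close to formula depth.

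\begin{corollary}
For every $f$, we have $\DCC(\KW_f)=O\bigl((\QE(\KW_f)+\log n)^2\bigr)$.
\end{corollary}

In the other direction, exact quantum players can simulate space at almost no loss.

\begin{corollary}\label{cor:space}
Let $\sigma\ge\log n$. Suppose $f$ is computed by either of the following:
\begin{enumerate}[(i)]
\item a deterministic branching program with $2^\sigma$ edges;
\item a unitary query algorithm with $\sigma$ qubits and $2^\sigma$ queries, which never accepts a $0$-input and accepts each $1$-input with probability at least $1/2$.
\end{enumerate}
Then $\QE(\KW_f)=O(\sigma(\log\log n)^2)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:qkw}, it suffices to show that $\bSP(f)=2^{O(\sigma)}$.

For (i), let $\mathrm{val}_y(v)$ be the output of the program on $y$ when started at the node $v$. Label each edge $j=(v,v')$ with the variable read at $v$. Let $a_j(x)$ indicate that the computation on $x$ uses this edge, and let $b_j(y)=\mathrm{val}_y(v')-\mathrm{val}_y(v)$. The sum $\sum_ja_j(x)b_j(y)$ telescopes to $1$. If $x$ uses $j$ and $y_{i(j)}=x_{i(j)}$, then $y$ also moves from $v$ to $v'$, so $b_j(y)=0$.

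For (ii), write the algorithm as a product $U(w)$ of $n2^\sigma$ unitaries that each depend on one bit. Let $P$ project onto acceptance, and put $\eta_x=PU(x)\ket0/\|PU(x)\ket0\|^2$. Then $\|\eta_x\|\le\sqrt2$ and $\bra{\eta_x}(U(x)-U(y))\ket0=1$. Apply Lemma~\ref{lem:hybrid} and insert the standard basis between $A_t(x)$ and $B_t(y)$. This gives $n4^\sigma$ terms, in which Bob's coefficient has absolute value at most $1$ and Alice's at most $2\sqrt2$. Split each term into three equal parts.
\end{proof}

There is a converse for bounded error. By \cite[Theorem 3.1]{Jef20}, a span program with $m$ vectors and witness sizes at most $W$ yields a bounded-error unitary algorithm with space $O(\log(nmW))$. By Lemma~\ref{lem:lower} and the remark after Definition~\ref{def:sp}, every $f$ therefore has such an algorithm with space $O(\QE(\KW_f)+\log n)$.

\section{A no-go theorem and two separations}\label{sec:nogo}

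We now return to relaxations of communication complexity. We then show that the entanglement in Theorem~\ref{thm:collapse} cannot be removed.

\subsection{The no-go theorem: the protocol equations have operator solutions}

\begin{theorem}[No-go theorem]\label{thm:nogo}
For every $f:\ZO^n\to\ZO$ there is a protocol tree of depth $O(\log n)$, with leaves labelled by indices, a unit vector $\psi$ in a finite-dimensional space $\mathcal H_A\otimes\mathcal H_B$, and projectors $A_t(x)$ on $\mathcal H_A$ and $B_t(y)$ on $\mathcal H_B$ for each node $t$, such that for all $x\in f^{-1}(1)$ and $y\in f^{-1}(0)$:
\begin{enumerate}
\item At the root, $A_t(x)=I$ and $B_t(y)=I$.
\item At a node of Alice, $A_t(x)=A_{t0}(x)+A_{t1}(x)$ and $B_t(y)=B_{t0}(y)=B_{t1}(y)$. At a node of Bob, the same holds with the roles exchanged.
\item At a leaf $t$ labelled $i$, we have $(A_t(x)\otimes B_t(y))\psi=0$ whenever $x_i=y_i$.
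\end{enumerate}
\end{theorem}

\begin{proof}
Take the tree of transcripts of the protocol in Theorem~\ref{thm:collapse}, with Alice announcing the answer at the end. Let $\psi$ be the initial state, including all ancillas. We may assume that each bit is produced by a local unitary, followed by the measurement of a qubit that is never touched again.

Let $W_t$ be the product of the unitaries that Alice applies before the protocol reaches $t$. Let $Q_t$ project onto her message qubits agreeing with the path to $t$. Put $A_t(x)=W_t^\dagger Q_tW_t$, and define $B_t(y)$ in the same way. Item 1 is immediate. At a node of Alice we have $Q_t=Q_{t0}+Q_{t1}$, and her next unitary commutes with $Q_t$, which gives item 2. The probability of reaching a leaf $t$ is $\|(A_t(x)\otimes B_t(y))\psi\|^2$, so item 3 follows from exactness.
\end{proof}

If both spaces are one-dimensional, these conditions define a deterministic protocol. In any dimension, the vectors $(A_t(x)\otimes I)\psi$ and $(I\otimes B_t(y))\psi$, regarded as real vectors, form a $\gamma_2$ protocol in the sense of \cite{DLS26}. More generally, the moments of our projectors in the state $\psi$ satisfy every level of the hierarchy of \cite{NPA08} for this system. So no argument that remains valid for operator solutions, of whatever degree or length, can prove a superlogarithmic depth lower bound for any function.

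\subsection{The entanglement is necessary}

\begin{theorem}
For almost all $f:\ZO^n\to\ZO$, every exact protocol for $\KW_f$ of cost $c$ using $e$ EPR pairs has $c+2e\ge n/4-\log n$.
\end{theorem}

\begin{proof}
By the count in Lemma~\ref{lem:evaluate}, only $2^{O(2^n/n)}$ functions have $\bSP(f)\le2^{n/2}/n$. Alice can prepare the EPR pairs herself and distribute them at cost $2e$. So Lemma~\ref{lem:lower} gives $\bSP(f)\le n4^{c+2e}$.
\end{proof}

The gap persists when the output is a single bit. Let $n$ be even, and split the inputs into halves, $x=(u,v)$ and $y=(u',v')$. In the problem $\Half_f$, the players are promised that $f(x)=1$ and $f(y)=0$, and that $u=u'$ or $v=v'$. They must output $0$ in the first case and $1$ in the second. Since $x\ne y$, exactly one case holds.

\begin{theorem}\label{thm:partial}
For every $f$ we have $\CE(\Half_f)=O(\log n)$. For almost all $f$ we have $\QE(\Half_f)\ge n/14$.
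\end{theorem}

\begin{proof}
For the upper bound, solve $\KW_f$ and see which half contains the answer.

For the lower bound, suppose $\Half_f$ has an exact protocol of cost at most $c$ without entanglement, and let $r=4^c$. By \eqref{eq:prob}, the probability of output $1$ is a bilinear product $a_x\cdot b_y$, with $a_x,b_y\in\C^r$. Consider the vectors $(a_x,1)\in\C^{r+1}$, for $x\in f^{-1}(1)$. Let $R_u$ be the span of those for which $x$ has first half $u$, and let $C_v$ be the span of those for which $x$ has second half $v$. We claim that
\[
f(u,v)=1\iff R_u\cap C_v\text{ contains a vector with last coordinate }1 .
\]
If $f(u,v)=1$, then $(a_{(u,v)},1)$ is such a vector. If $f(u,v)=0$, take $y=(u,v)$. By correctness of the protocol, the linear map $(a,t)\mapsto a\cdot b_y$ vanishes on $R_u$ and equals $t$ on $C_v$. So $t=0$ on the intersection, which proves the claim.

Describe each of these $2\cdot2^{n/2}$ subspaces as the column space of an $(r+1)\times(r+1)$ matrix. This takes $V=2^{n/2+1}(r+1)^2$ complex variables in total. By the claim, $f(u,v)$ records whether a system of $r+2$ linear equations in $2r+2$ unknowns is solvable. This is determined by which minors of its augmented matrix vanish. So $f$ is determined by the zero pattern of a fixed list of $M\le2^{n+3r+5}$ polynomials, each of degree at most $d=r+2$.

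By \cite{RBG01}, a list of $M$ polynomials of degree at most $d$ in $V$ variables has at most $\binom{Md+V}{V}\le(Md+1)^V$ zero patterns. So the number of such $f$ is $2^{O(2^{n/2}r^2(r+n))}$. For $c\le n/14$ we have $r\le2^{n/7}$, and this number is $2^{o(2^n)}$.
\end{proof}

\end{document}
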